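\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Scattering for the biharmonic Schrödinger equation]{The sharp large data scattering threshold for the biharmonic Schrödinger equation on the half-line and in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the long time behavior of large solutions of the defocusing equation $iq_t=\Delta^2q+|q|^pq$ whose initial data lie in $H^2$ and have a finite moment. On the half-line, with decaying inhomogeneous Dirichlet-Neumann data, every such solution scatters in $H^2$ for every $p>2$. On $\R^d$, in any dimension, the same holds in the whole mass-subcritical range $2/d<p<8/d$. The threshold is sharp. For $p\le 2/d$ scattering fails, and we find the exact decay rate of the potential energy. For $p=2/d$, which includes the cubic half-line problem, the rescaled modulus converges and the phase rotates logarithmically. No smallness or symmetry is assumed. The main tool is a monotonicity formula, built from the Legendre transform of the dispersion relation, which replaces the missing pseudoconformal law.
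\end{abstract}

\keywords{biharmonic Schrödinger equation; half-line; inhomogeneous boundary data; large data scattering; monotonicity formula}
\subjclass[2020]{35Q55, 35P25, 35B40, 35G31}
\maketitle
\tableofcontents

\section{Introduction}
Our subject is the behavior as $t\to\infty$ of solutions of the defocusing biharmonic nonlinear Schrödinger equation (NLS)
\begin{align}
&iq_t=\Delta^2q+f(q),\quad (x,t)\in G\times(0,\infty),\label{eq}\\
&q(x,0)=q_0(x),\quad x\in G,
\end{align}
where $f(q)=|q|^pq$ and $p>0$. The domain $G$ is either $\R^d$, $d\ge1$, or the half-line $\R_+$. In the second case we put $d=1$ and prescribe
\begin{equation}\label{bc}
q(0,t)=g_0(t),\qquad q_x(0,t)=g_1(t),\qquad t>0.
\end{equation}
The following assumptions are in force unless stated otherwise:
\begin{itemize}
\item[(a1)] $q_0\in H^2(G)$ and $|x|^{2/3}q_0\in L^2(G)$;
\item[(a2)] if $G=\R_+$, then $g_0,g_1\in C^2([0,\infty))$, $g_0(0)=q_0(0)$, $g_1(0)=q_0'(0)$, and for some $\epsilon>0$,
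\[
\beta(t):=\sum_{m=0}^2\big(|g_0^{(m)}(t)|+|g_1^{(m)}(t)|\big)\lesssim(1+t)^{-2-\epsilon};
\]
\item[(a3)] if $G=\R^d$, then $p<8/d$, and we put $\beta=0$.
\end{itemize}

Fourth-order dispersion entered the theory of NLS through the work of Karpman \cite{Kar}. Linear decay estimates were proved in \cite{BKS}, and the global $H^2$ theory on $\R^d$ is in \cite{Pau07}. Özsarı and Yolcu \cite{OY} initiated the study of \eqref{eq}-\eqref{bc}, which is their defocusing model up to complex conjugation and a constant factor. They proved local wellposedness by the Fokas method, and global wellposedness in $H^2$ for $p\le2$. Rough solutions of the cubic problem were constructed in \cite{CCG}. These papers do not address what becomes of a global solution.

On $\R^d$, large data scattering has been proved at and above the mass-critical power $8/d$. See \cite{PX} for $d\le4$ and $p>8/d$, \cite{PS} for $d\ge5$ and $p=8/d$, \cite{Pau09} for the cubic equation with $5\le d\le8$, and \cite{MXZ} for the energy-critical equation with $d\ge9$. Recent work on the focusing equation, such as \cite{IKN}, also concerns $p>8/d$. Below $8/d$, the literature known to us treats small data \cite{AHN,HMN,HN} or prescribed final states \cite{Seg}. Moreover, free waves in general decay only like $t^{-d/4}$ in $L^\infty$, so the power $4/d$ is already critical for the usual small data argument.

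For the second-order NLS the corresponding question has a classical answer. Defocusing solutions with finite energy and variance scatter in $L^2$ when $p>2/d$, by Tsutsumi and Yajima \cite{TY}, and even in $H^1$ \cite{BGTV}. Nonzero solutions do not scatter when $p\le2/d$ \cite{Bar}. This theory rests on the pseudoconformal law of Ginibre and Velo \cite{GV}, which is special to quadratic dispersion. Boulenger and Lenzmann \cite{BL} found an analogue for the \emph{free} biharmonic equation, but the nonlinearity adds to it a commutator with no known sign. We use a different functional, in which the nonlinear term has the same form as in the classical law.

\subsection{Main results}
By a solution we mean a distributional solution $q\in C([0,\infty);H^2(G))$. It exists and is unique on $\R^d$, and also on $\R_+$ when $p>1$, the range covered by the local $H^2$ theory of \cite{OY}; see Section \ref{global}. For $p\le1$ on $\R_+$, our results apply to any solution in this class. The limit
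\[
M_\infty:=\lim_{t\to\infty}\|q(t)\|_{L^2(G)}^2
\]
always exists, and it equals $\|q_0\|_2^2$ when $\beta=0$. We write $e^{-it\Delta^2}$ for the free group on $\R^d$.

\begin{thm}[Scattering]\label{T1}\leavevmode
\begin{itemize}
\item[(i)] If $p>2/d$, there is $u_+\in H^2(\R^d)$ such that
\[
\lim_{t\to\infty}\|q(t)-e^{-it\Delta^2}u_+\|_{H^2(G)}=0.
\]
When $G=\R_+$, one can take $\hat u_+$ supported in $[0,\infty)$.
\item[(ii)] If $p\le2/d$ and $M_\infty>0$, there is no $u_+\in L^2(\R^d)$ with $\|q(t)-e^{-it\Delta^2}u_+\|_{L^2(G)}\to0$.
\end{itemize}
\end{thm}

There is no upper bound on $p$ on the half-line. The theorem is derived from the following decay estimate.

\begin{thm}[Decay]\label{T2}
For $t\ge1$ we have $\int_G|q(t)|^{p+2}dx\lesssim t^{-\gamma}$, where $\gamma=dp/2$ if $p\le2/d$, and $\gamma>1$ if $p>2/d$. If $p\le2/d$ and $M_\infty>0$, the reverse inequality also holds for large $t$.
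\end{thm}

\begin{rem}
For the cubic equation on $\R$ this gives $\|q(t)\|_4\lesssim t^{-1/4}$. A free solution with Schwartz data of nonzero mean has $L^4$ norm at least $ct^{-3/16}$. Thus nonlinear solutions decay strictly faster than such free ones, however small the data.
\end{rem}

To describe the threshold case, set
\begin{equation}\label{Phi}
\Phi(y)=\sup_\xi\,(y\cdot\xi-|\xi|^4)=3|y/4|^{4/3},\qquad K=\nabla\Phi,
\end{equation}
so that $4|K|^2K=y$ and $\Phi=3|K|^4$. We define the \emph{profile} $a$ of $q$ by
\begin{equation}\label{profile}
q(t)=\cM(t)a(t),\qquad [\cM(t)v](x):=t^{-d/2}e^{it\Phi(x/t)}v(x/t).
\end{equation}

\begin{thm}[The threshold power]\label{T3}
Let $p=2/d$. There is a nonnegative $A\in L^2(G)\cap L^{p+2}(G)$ with $\|A\|_2^2=M_\infty$ such that, for every $\lambda\ge1$,
\[
\lim_{t\to\infty}\big\||a(t)|-A\big\|_2=0,\qquad
\lim_{t\to\infty}\big\|a(\lambda t)-e^{-iA^p\log\lambda}a(t)\big\|_2=0.
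\]
\end{thm}

\begin{rem}
This is the logarithmic rotation familiar from long range scattering \cite{Oz,Seg}. The theorem does not assert that $e^{iA^p\log t}a(t)$ converges.
\end{rem}

Finally, the method covers Karpman's model with defocusing signs.

\begin{thm}[Mixed dispersion]\label{T4}
Let $G=\R^d$ and $\mu>0$, and replace (a3) by $p(d-4)<8$. Then Theorems \ref{T1}, \ref{T2} and \ref{T3} hold with $\Delta^2-\mu\Delta$ in place of $\Delta^2$, and with $\Phi$ the Legendre transform of $|\xi|^4+\mu|\xi|^2$.
\end{thm}

\subsection{Orientation}
The argument has four steps.

\subsubsection*{Step 1 - Sums of squares.} The symbol $|\xi|^4-y\cdot\xi+\Phi(y)$ is nonnegative, and it vanishes exactly when the group velocity of $\xi$ equals $y$. We take $y=x/t$, multiply by $t$, and differentiate along free rays. The result is $-(3|\xi|^4-4|\xi|^2\xi\cdot K+|K|^4)$, which is nonpositive and vanishes on the same set. We write both associated quadratic forms as sums of squares, up to lower order terms.

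\subsubsection*{Step 2 - Monotonicity formula.} Adding the potential energy to the first form gives a quantity that decays faster than $1/t$ when $p>2/d$. On the half-line the lower order terms combine into squares. On $\R^d$ they are controlled by the defocusing nonlinearity. For the symbol $|\xi|^2$ this construction returns the pseudoconformal energy. It is also close in spirit to propagation observables \cite{Graf} and to modulated energies \cite{Bre}.

\subsubsection*{Step 3 - Tightness.} We show that no mass accumulates at zero velocity, where the dispersion degenerates, and that no energy escapes to infinite velocity.

\subsubsection*{Step 4 - Convergence of the profile.} At the remaining velocities we adapt the idea of \cite{TY} of testing the equation against the solution at an earlier time. At the threshold we first apply a related argument to the density $|a|^2$.

\medskip
Implicit constants may depend on the solution and on fixed cutoffs, but not on time. We write $(u,v)=\int u\bar v$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $G_0=G\setminus\{0\}$. We fix a smooth $\eta$ with $0\le\eta\le1$, $\eta=1$ for $|x|\le1$ and $\eta=0$ for $|x|\ge2$.

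\section{Linear model}

\subsection{Asymptotic formula}
With the unitary Fourier transform, put
\[
\cW u(y)=e^{-i\pi d/4}\,|\det\nabla K(y)|^{1/2}\,\hat u(K(y)).
\]
Since $K$ is a diffeomorphism of $\R^d\setminus\{0\}$, the operator $\cW$ is unitary on $L^2(\R^d)$. Also $\cW(-\Delta u)=|K|^2\cW u$.

\begin{lem}\label{free}
For $u\in L^2(\R^d)$ we have $\|e^{-it\Delta^2}u-\cM(t)\cW u\|_2\to0$ as $t\to\infty$.
\end{lem}
\begin{proof}
By unitarity we may assume $\hat u\in C_c^\infty(\R^d\setminus\{0\})$. For $y\ne0$ the phase $y\cdot\xi-|\xi|^4$ has the single critical point $\xi=K(y)$, with value $\Phi(y)$ and negative definite Hessian $-(\nabla K(y))^{-1}$. Stationary and nonstationary phase bound the difference by $Ct^{-d/2-1}\langle x/t\rangle^{-d}$, which is $O(1/t)$ in $L^2$.
\end{proof}

We also need the linear equation in the variable $y=x/t$. On $G_0$,
\begin{align*}
\cM^{-1}\,i\partial_t\,\cM&=i\partial_t+|K|^4-\frac it\Big(y\cdot\nabla+\frac d2\Big),\\
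\cM^{-1}\Delta^2\cM&=\Big(|K|^2-\frac it(2K\cdot\nabla+\dv K)-\frac1{t^2}\Delta\Big)^2.
\end{align*}
In the second line the coefficient of $-i/t$ is $4|K|^2K\cdot\nabla+2\dv(|K|^2K)=y\cdot\nabla+d/2$. Therefore
\begin{equation}\label{conj}
\cM^{-1}(i\partial_t-\Delta^2)\cM=i\partial_t-\sum_{m=2}^4t^{-m}L_m,
\end{equation}
where $L_m$ is a differential operator of order at most $m$, with coefficients smooth on $G_0$ and independent of $t$.

\subsection{Multiplier identities}
Let $\mathcal H$ be $H^2(\R^d)$ or $H_0^2(\R_+)$, and let $J$ be a compact interval. Suppose that $w\in C(J;\mathcal H)\cap C^1(J;\mathcal H')$ solves
\begin{equation}\label{lin}
iw_t=\Delta^2w+F.
\end{equation}
On $\R_+$ we assume $F\in C(J;L^2)$. On $\R^d$ we assume that $F\in C(J;L^{r'})$ and $\nabla w\in L^1(J;L^r)$ for some $r\in[2,\infty)$ with $H^2\subset L^r$. Write $\rho=|w|^2$ and $j=\im(\bar w\nabla w)$.

\begin{lem}\label{mult}
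For real $\phi\in W^{2,\infty}(G)$, and for $X=x\eta(x/R)$ with $R\ge1$, we have in integrated form
\begin{align}
\frac d{dt}\int\phi\rho={}&2\im\int(2\nabla\phi\cdot\nabla\bar w+\bar w\Delta\phi)\Delta w+2\im\int\phi\bar wF,\label{mass}\\
\frac d{dt}\int X\cdot j={}&4\re\sum_{m,n}\int\partial_mX_n\,\partial_m\partial_nw\,\Delta\bar w\notag\\
&+\re\int\bar F(2X\cdot\nabla w+w\dv X)+O(R^{-1}\|w\|_{H^2}^2).\label{vir}
\end{align}
On $\R_+$, \eqref{mass} also holds for $\phi=x^{4/3}\eta(x/R)$.
\end{lem}
\begin{proof}
Multiplication by $\phi$ is bounded on $\mathcal H$; for the last weight this follows from Hardy's inequality. Pairing \eqref{lin} with $\phi w$ gives \eqref{mass}.

For \eqref{vir}, mollify $w$ in $x$ when $G=\R^d$, and in $t$ when $G=\R_+$. The result solves \eqref{lin} with mollified $F$, and takes values in $H^4\cap\mathcal H$. For such a solution,
\[
\frac d{dt}\int X\cdot j=\re\int\overline{(\Delta^2w+F)}\,v,\qquad v=2X\cdot\nabla w+w\dv X.
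\]
On $\R_+$ we have $v(0)=v_x(0)=0$, so in both cases one Laplacian can be moved onto $v$. The terms $2X\cdot\nabla\Delta w+(\dv X)\Delta w$ of $\Delta v$ contribute $\int\dv(X|\Delta w|^2)=0$. What remains is $4\sum\partial_mX_n\partial_m\partial_nw$, together with terms containing at least two derivatives of $X$. The assumptions on $F$ allow us to remove the mollification.
\end{proof}

\subsection{Sums of squares}
Given a real vector field $k$, define
\begin{equation}\label{YZ}
Z=-i\nabla w-kw,\qquad Y=-\Delta w-|k|^2w.
\end{equation}
They measure how far $w$ is from a plane wave with wave vector $k$.

\begin{lem}\label{squares}
The following identities hold pointwise:
\begin{align}
\im(\nabla\bar w\,\Delta w)-|k|^2k\rho&=\re\big(k\bar wY+|k|^2\bar Zw+\bar ZY\big),\label{s0}\\
|\Delta w|^2-4|k|^2k\cdot j+3|k|^4\rho&=|Y|^2+2|k|^2|Z|^2-|k|^2\Delta\rho,\label{s1}\\
3|\Delta w|^2-4k\cdot\im(\nabla\bar w\,\Delta w)+|k|^4\rho&=3|Y|^2-4\re(k\cdot\bar ZY)+2|k|^2|Z|^2-|k|^2\Delta\rho.\label{s2}
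\end{align}
\end{lem}
\begin{proof}
Substituting $-i\nabla w=kw+Z$ and $-\Delta w=|k|^2w+Y$ gives \eqref{s0}, as well as
\begin{gather*}
j=k\rho+\re(\bar wZ),\qquad |\Delta w|^2=|k|^4\rho+2|k|^2\re(\bar wY)+|Y|^2,\\
\re(\bar wY)-2k\cdot\re(\bar wZ)=|Z|^2-\tfrac12\Delta\rho.
\end{gather*}
On the left sides of \eqref{s1} and \eqref{s2} the multiples of $|k|^4\rho$ cancel. In both, the terms linear in $(Y,Z)$ add up to $2|k|^2\big(\re(\bar wY)-2k\cdot\re(\bar wZ)\big)$, and the last formula finishes the proof.
\end{proof}

\section{Nonlinear model}
Throughout this section,
\[
\alpha=\frac{dp}2,\qquad V(t)=\frac2{p+2}\int_G|q(t)|^{p+2}dx.
\]

\subsection{Global solutions}\label{global}

\subsubsection*{The whole space.} For $p(d-4)<8$ and $q_0\in H^2(\R^d)$, there is a unique global solution, and it conserves the mass and the energy $E=\|\Delta q\|_2^2+V$ \cite[Section 4]{Pau07}. We put $w=q$ and $F=f(q)$.

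To apply Lemma \ref{mult}, take $r=p+2$ and $\sigma=8r/(dp)>2$. The $L^1\to L^\infty$ bound $C|t|^{-d/4}$ of \cite{BKS} gives the Strichartz estimates in $L^\sigma_tL^r_x$. Since $q$ is bounded in $L^r$, the difference $v=q(\cdot+z)-q$ satisfies
\[
\|v\|_{L^\sigma(J;L^r)}\lesssim|z|+|J|^{1-2/\sigma}\|v\|_{L^\sigma(J;L^r)}.
\]
Taking $J$ short, we find $\nabla q\in L^\sigma_{\rm loc}([0,\infty);L^r)$, as required.

\subsubsection*{The half-line.} We lift the boundary data in the usual way. Let
\[
\ell=(g_0+xg_1)\eta(2x),\qquad w=q-\ell,\qquad h=\ell_{xxxx}-i\ell_t.
\]
Then $w$ is continuous with values in $H^2_0$ and solves \eqref{lin} with $F=f(q)+h$. The functions $\ell,\ell_x,\ell_{xx},\ell_t,h,h_t$ are $O(\beta)$ and are supported in $[0,1]$. For $E=\|w_{xx}\|_2^2+V+2\re(h,w)$ we have
\begin{equation}\label{energy}
E'=2\re\int\big(f(q)\bar\ell_t+h_t\bar w\big),\qquad
\frac d{dt}\|w\|_2^2=2\im\int\big(h\bar w-f(q)\bar\ell\big).
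\end{equation}
The second identity is \eqref{mass}. For the first, mollify the equation in time at scale $\tau$, multiply by $\bar w^\tau_t$ and take real parts. Locally uniformly in $t$,
\[
\|w(t+\tau)-w(t)\|_2^2\le\|w(t+\tau)-w(t)\|_{\mathcal H}\|w(t+\tau)-w(t)\|_{\mathcal H'}=o(\tau).
\]
Hence $\|w^\tau_t\|_2=o(\tau^{-1/2})$ and $\|f(q)^\tau-f(q^\tau)\|_2=O(\tau^{1/2})$. We may therefore replace $f(q)^\tau$ by $f(q^\tau)$, use the chain rule, and let $\tau\to0$.

For large $C$, the quantity $E+\|w\|_2^2+C$ is comparable to $1+\|w\|_{H^2}^2+V$. By \eqref{energy} its logarithmic derivative is $O(\beta)$, so it is bounded on any interval of existence. For $p>1$, \cite{OY} provides a unique local $H^2$ solution, which continues as long as its $H^2$ norm stays bounded. This solution is thus global.

\subsubsection*{Consequences.} On both domains $M_\infty$ exists, and
\begin{equation}\label{bounds}
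\sup_t\|w(t)\|_{H^2}<\infty,\qquad E=\|\Delta w\|_2^2+V+O(\beta),\qquad E'=O(\beta).
\end{equation}
Moreover, $\im(\bar wF)$ is $O(\beta)$ and is supported in $|x|\le1$.

The moment condition persists in time. Indeed, let $m=(\langle x\rangle/\langle x/R\rangle)^{1/3}$ with $R\ge1$. Uniformly in $R$ we have $|\nabla m^4|\lesssim m$ and $|\Delta m^2|+|\Delta m^4|\lesssim1$. Integration by parts and \eqref{mass} give
\[
\|m\nabla w\|_2^2\lesssim1+\|m^2w\|_2,\qquad \frac d{dt}\|m^2w\|_2^2\lesssim1+\|m\nabla w\|_2.
\]
By Gronwall's inequality and $R\to\infty$, the functions $\langle x\rangle^{2/3}w$ and $\langle x\rangle^{1/3}\nabla w$ are bounded in $L^2$ on bounded time intervals.

By dominated convergence, \eqref{mass} now extends to weights with $|\phi|\lesssim\langle x\rangle^{4/3}$, $|\nabla\phi|\lesssim\langle x\rangle^{1/3}$ and $|\Delta\phi|\lesssim1$ at infinity. If $\phi$ depends on $t$ and $|\phi_t|\lesssim\langle x\rangle^{4/3}$, the term $\int\phi_t\rho$ is added. Likewise, we use $2\re(\overline{f(q)}\nabla q)=\frac2{p+2}\nabla|q|^{p+2}$ in \eqref{vir} and let $R\to\infty$ to obtain
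\begin{equation}\label{virial}
\frac d{dt}\int x\cdot j=4\|\Delta w\|_2^2+\alpha V+O(\beta).
\end{equation}

\subsection{Monotonicity formula and decay}
On $\R_+$ let $\Theta=\Phi$. On $\R^d$ let $\Theta$ be a smooth real function that equals $\Phi$ outside the unit ball. For $t\ge1$ set
\[
S(x,t)=\Theta(x/t^{1/4}),\qquad k=\nabla S.
\]
On all of $\R_+$, and in the region $|x|\ge t^{1/4}$ of $\R^d$, we have $S=t\Phi(x/t)$ and
\begin{equation}\label{eik}
k=K(x/t),\qquad 4|k|^2k=x/t,\qquad S=3t|k|^4,\qquad S_t=-|k|^4.
\end{equation}
With $Y$ and $Z$ as in \eqref{YZ}, define
\begin{align*}
I(t)&=tE-\int x\cdot j+\int S\rho,\\
\cN(t)^2&=\int\big(|Y|^2+2|k|^2|Z|^2\big),\\
\cD(t)&=\int\Big(3|Y|^2-4\re(k\cdot\bar ZY)+2|k|^2|Z|^2+2(\dv k)\im(\bar wY)-\rho\,\Delta|k|^2\Big).
\end{align*}
We have $\int|k|^2\Delta\rho=\int\rho\,\Delta|k|^2$. On $\R_+$ there is no boundary term, since $w=O(x^{3/2})$ and $w_x=O(x^{1/2})$. Thus \eqref{s1} and \eqref{bounds} yield
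\begin{equation}\label{I0}
\frac It=\cN^2+V-\int\rho\,\Delta|k|^2+\int\Big(4|k|^2k-\frac xt\Big)\cdot j+\int\Big(\frac St-3|k|^4\Big)\rho+O(\beta).
\end{equation}
Next, \eqref{bounds}, \eqref{virial} and \eqref{mass} with $\phi=S$ show that
\[
I'=-3\|\Delta w\|_2^2-(\alpha-1)V+2\im\int(2k\cdot\nabla\bar w+\bar w\dv k)\Delta w+\int S_t\rho+O(t\beta).
\]
Using \eqref{s2} and $\im(\bar w\Delta w)=-\im(\bar wY)$, we rewrite this as
\begin{equation}\label{I1}
I'=-\cD-(\alpha-1)V+\int(S_t+|k|^4)\rho+O(t\beta).
\end{equation}

\begin{prop}\label{decay}
For $t\ge1$,
\begin{equation}\label{dec}
\cN(t)^2+V(t)\lesssim t^{-\gamma},
\end{equation}
where $\gamma=\alpha$ if $\alpha\le1$, and $1<\gamma\le\min\{\alpha,2\}$ if $\alpha>1$. If $\alpha=1$, then $\int_1^\infty\cN^2dt<\infty$. If $\alpha>1$, then
\begin{equation}\label{core}
\lim_{t\to\infty}\int_{|x|\le2t^{1/4}}\rho\,dx=0.
\end{equation}
\end{prop}

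\begin{proof}
\emph{The half-line.} Here $k=(x/4t)^{1/3}$, so that $-(k^2)_{xx}=2k_x^2$. Put
\[
\cN_1^2=\int_0^\infty\big(|Y|^2+2k^2|Z|^2+2k_x^2\rho\big)\,dx\ge\cN^2.
\]
By \eqref{eik}, the identities \eqref{I0} and \eqref{I1} reduce to
\begin{equation}\label{half}
I=t(\cN_1^2+V)+O(t\beta),\qquad I'=-\cD-(\alpha-1)V+O(t\beta).
\end{equation}
The dissipation is an exact sum of squares:
\[
\cD=\int_0^\infty\big(|Y+ik_xw|^2+2|Y-kZ|^2+|k_xw|^2\big)\,dx.
\]
The integrand is positive definite in $(Y,kZ,k_xw)$, so $\cD\ge c\,\cN_1^2$ with an absolute constant $c\in(0,1)$.

Let $\theta=\min\{\alpha-1,c,\epsilon/2\}$. Then \eqref{half} gives $(t^\theta I)'\le Ct^{\theta-1-\epsilon}$, whence $\cN_1^2+V\lesssim t^{-1-\theta}$. This is \eqref{dec} with $\gamma=1+\theta$. If $\alpha=1$, we integrate \eqref{half} and use that $I$ is bounded below to get $\int_1^\infty\cN^2dt<\infty$. If $\alpha>1$, then \eqref{core} follows because $k_x^2\gtrsim1/t$ for $x\le2t^{1/4}$.

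\emph{The whole space.} Let $B=\{|x|\le t^{1/4}\}$ and
\[
\cR(t)=\frac1t\int\langle x/t^{1/4}\rangle^{-4/3}\rho\,dx\lesssim\frac1t.
\]
By scaling,
\begin{gather*}
(\dv k)^2+\big|\Delta|k|^2\big|\lesssim t^{-1}\langle x/t^{1/4}\rangle^{-4/3},\\
\big|S/t-3|k|^4\big|+\big|S_t+|k|^4\big|\lesssim t^{-1}\mathbf 1_B,\qquad \big|4|k|^2k-x/t\big|\lesssim t^{-3/4}\mathbf 1_B.
\end{gather*}
To estimate the term with $j$ in \eqref{I0}, let $\zeta=\eta(x/t^{1/4})$. We have
\[
\int\zeta|\nabla w|^2=-\re\int\zeta\bar w\Delta w+\frac12\int\rho\Delta\zeta,
\]
and $|\Delta w|\le|Y|+Ct^{-1/2}|w|$ on the support of $\zeta$. Hence $t^{-1/2}\int_B|\nabla w|^2\lesssim\cN^2+\cR$, and so
\[
t^{-3/4}\int_B|j|\lesssim\cR^{1/2}(\cN+\cR^{1/2}).
\]
For the dissipation we use $3u^2-4uv+2v^2\ge\frac14(u^2+2v^2)$ with $u=|Y|$ and $v=|k||Z|$. Young's inequality now turns \eqref{I0} and \eqref{I1} into
\begin{equation}\label{whole}
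\Big|\frac It-\cN^2-V\Big|\le\frac12\cN^2+C\cR,\qquad I'\le-\frac15\cN^2-(\alpha-1)V+C\cR.
\end{equation}
It follows that
\begin{equation}\label{ode}
(t^\theta I)'\le Ct^\theta\cR\qquad\text{whenever }\theta\le\min\{\alpha-1,1/8\}.
\end{equation}
If $\alpha<1$, we take $\theta=\alpha-1$. The right side of \eqref{ode} is then integrable, and \eqref{dec} follows.

If $\alpha\ge1$, we first take $\theta=0$ and obtain $V\lesssim(1+\log t)/t$. For $\kappa>0$, Hölder's inequality on the ball $|x|\le t^{1/4+\kappa}$ gives
\[
t\cR\lesssim\big(t^{dp(1/4+\kappa)}V^2\big)^{1/(p+2)}+t^{-4\kappa/3}.
\]
Since $dp<8$, a small $\kappa$ yields $\cR\lesssim t^{-1-\delta}$ for some $\delta>0$. This proves \eqref{core}. We return to \eqref{ode} with $\theta=\min\{\alpha-1,1/8,\delta/2\}$ and get \eqref{dec} with $\gamma=1+\theta$. When $\alpha=1$, integration of \eqref{whole} gives $\int_1^\infty\cN^2dt<\infty$.
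\end{proof}

In terms of the profile \eqref{profile}, we have shown in particular that
\begin{equation}\label{ap}
\|a(t)\|_2\lesssim1,\qquad \|a(t)\|_{p+2}^{p+2}\lesssim t^{\alpha-\gamma}.
\end{equation}

\subsection{Tightness}

\begin{lem}\label{tight}
We have
\[
\lim_{R\to\infty}\limsup_{t\to\infty}\int_{\{|y|<1/R\}\cup\{|y|>R\}}(1+|K|^4)|a(t)|^2dy=0.
\]
\end{lem}
\begin{proof}
Since $q-w$ is $O(\beta)$ and supported in $|x|\le1$, we may work with $w$. Consider $m(t)=\int\phi(x/t)\rho\,dx$, where $(\nabla\phi)(x/t)$ vanishes for $|x|<t^{1/4}$. By \eqref{mass}, \eqref{s0} and \eqref{eik},
\begin{equation}\label{flux}
|m'|\lesssim\frac1t\int|\nabla\phi|\Big(|k||w|\big(|Y|+|k||Z|\big)+|Z||Y|\Big)+\frac1{t^2}\int|\Delta\phi||w||Y|+\beta.
\end{equation}
The derivatives of $\phi$ are evaluated at $x/t$. The constant is uniform for the weights used below, as they are bounded by one on the unit ball.

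\emph{Large velocities.} Take $\phi(y)=|K(y)|^4(1-\eta(y/R))$ with $R\ge1$. Then $|\nabla\phi|\lesssim|K|$ and $|\Delta\phi|\lesssim1$. Also $\||k|^2w\|_2\le\|\Delta w\|_2+\cN\lesssim1$. Thus $|m'|\lesssim\cN/t+\beta$ uniformly in $R$, and by \eqref{dec},
\[
\sup_{t\ge T}m(t)\le m(T)+CT^{-\gamma/2}.
\]
We let $R\to\infty$ and then $T\to\infty$.

\emph{Small velocities.} If $\alpha\le1$, then $a$ is bounded in $L^{p+2}$ by \eqref{ap}, and Hölder's inequality suffices. If $\alpha>1$, take $\phi(y)=\eta(T^{3/4}y)$ and $t\ge T$. On the support of $\nabla\phi$ we have $|x|\ge tT^{-3/4}\ge t^{1/4}$, and $|k|$ is comparable to $T^{-1/4}$. Therefore \eqref{flux} gives
\[
|m'|\lesssim t^{-1}\big(T^{1/2}\cN+T\cN^2\big)+t^{-2}T^{3/2}\cN+\beta.
\]
By \eqref{dec}, $\sup_{t\ge T}m(t)\le m(T)+CT^{(1-\gamma)/2}$. The right side tends to zero as $T\to\infty$, by \eqref{core} and $\gamma>1$.
\end{proof}

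\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound is part of \eqref{dec}. If $M_\infty>0$, Lemma \ref{tight} provides a fixed ball on which $a(t)$ has mass at least $M_\infty/2$ for all large $t$. By Hölder's inequality, $t^\alpha\|q(t)\|_{p+2}^{p+2}=\|a(t)\|_{p+2}^{p+2}\gtrsim1$.
\end{proof}

\subsection{Scattering}
Introduce
\[
\|\phi\|_{(t)}=t^{-1}\|\phi\|_{H^1}+t^{-2}\|\phi\|_{H^2},\qquad \nu(t)=\cN(t)+t^{-1}\lesssim t^{-\gamma/2}.
\]
Suppose that $x/t$ lies in a fixed compact subset of $G_0$ and that $t$ is large. Then $w=q$, \eqref{eik} holds, $|k|$ is bounded above and below, and
\[
\cM^{-1}Z=-\frac it\nabla a,\qquad \cM^{-1}Y=-\frac1{t^2}\Delta a-\frac it(2K\cdot\nabla+\dv K)a.
\]
Hence $\|\chi a\|_{(t)}\lesssim\nu$ for every $\chi\in C_c^\infty(G_0)$.

Fix such a $\chi\ge0$ and put $b=\chi a$, regarded as a function on $\R^d$. By \eqref{conj}, for large $t$,
\begin{equation}\label{beq}
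ib_t=t^{-\alpha}|a|^pb+e,\qquad \|b\|_{(t)}\lesssim\nu,\qquad |(e,\phi)|\lesssim\nu\,\|\phi\|_{(t)}\quad(\phi\in H^2),
\end{equation}
where $e=\chi\sum_{m=2}^4t^{-m}L_ma$. To get the last bound we integrate by parts, so that for $m=2,3,4$ the pair $(a,\phi)$ carries at most $(1,1)$, $(1,2)$ and $(2,2)$ derivatives, respectively.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Now $1<\gamma\le\min\{\alpha,2\}$. For $s\le t$,
\[
\|b(s)\|_{(t)}\le\frac st\|b(s)\|_{(s)}\lesssim\frac st\,s^{-\gamma/2}\le t^{-\gamma/2}.
\]
Together with \eqref{beq} and \eqref{ap}, this gives
\[
\Big|\frac d{dt}(b(t),b(s))\Big|\lesssim t^{-\gamma}+t^{-\alpha}\|a(t)\|_{p+2}^{p+1}\|a(s)\|_{p+2}\lesssim t^{-\gamma}.
\]
Thus $(b(t)-b(s),b(s))=O(s^{1-\gamma})$ uniformly in $t\ge s$, and
\[
0\le\|b(t)-b(s)\|_2^2=\|b(t)\|_2^2-\|b(s)\|_2^2+O(s^{1-\gamma}).
\]
The inequality shows that $\liminf\|b\|_2\ge\limsup\|b\|_2$, so the norm converges. The equality then shows that $b(t)$ is Cauchy in $L^2$.

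Since $\chi$ is arbitrary, Lemma \ref{tight} implies that $a(t)$ converges to some $a_+$ in $L^2(G,(1+|K|^4)dy)$. Extend $a_+$ by zero if $G=\R_+$, and put $u_+=\cW^{-1}a_+\in H^2(\R^d)$. This function has the stated support property.

By \eqref{YZ} and \eqref{dec}, $-\Delta q=|K(x/t)|^2q+o(1)$ in $L^2(G)$. Here we use that $|k|^2-|K(x/t)|^2=O(t^{-1/2})$ uniformly in $x$. Consequently, in $L^2(G)$,
\[
q(t)=\cM(t)\cW u_++o(1),\qquad \Delta q(t)=\cM(t)\cW\Delta u_++o(1).
\]
Lemma \ref{free}, applied to $u_+$ and to $\Delta u_+$, gives convergence in $H^2(G)$.

(ii) We adapt the classical argument; see \cite{Bar}. If such a $u_+$ existed, Lemma \ref{free} would give $a(t)\to a_+:=\cW u_+$ in $L^2(G)$. Since $a$ is bounded in $L^{p+2}$, we would also have $f(a)\to f(a_+)$ in $L^1_{\rm loc}$. For $\phi\in C_c^\infty(G_0)$, \eqref{conj} then yields
\[
i\frac d{dt}(a,\phi)=t^{-\alpha}\big((f(a_+),\phi)+o(1)\big)+O(t^{-2}).
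\]
As $(a,\phi)$ is bounded and $\alpha\le1$, this forces $(f(a_+),\phi)=0$. Hence $a_+=0$ on $G$, which contradicts $M_\infty>0$.
\end{proof}

\subsection{The threshold power}
We now prove Theorem \ref{T3}. Here $\alpha=\gamma=1$, the profile is bounded in $L^2\cap L^{p+2}$, and by Proposition \ref{decay},
\[
\omega(s):=\Big(\int_s^\infty\nu^2dt\Big)^{1/2}\to0\qquad\text{as }s\to\infty.
\]
We keep the notation of \eqref{beq}, and let $P_s=e^{\Delta/s}$ be the heat operator, which averages at scale $s^{-1/2}$.

\subsubsection*{The density.} For real $\psi\in W^{2,\infty}$, \eqref{beq} gives
\begin{equation}\label{dens}
\Big|\frac d{dt}\int\psi|b|^2\Big|=2|\im(e,\psi b)|\lesssim\nu\big(\nu\|\psi\|_\infty+t^{-1}\|\nabla\psi\|_\infty+t^{-2}\|\nabla^2\psi\|_\infty\big).
\end{equation}
For fixed $\psi$ the right side is $O(\nu^2)$, hence integrable. Since $\chi$ is arbitrary, $|a(t)|^2$ converges weakly in $L^{1+p/2}(G)$. We call the limit $A^2$, with $0\le A\in L^2\cap L^{p+2}$. In particular $\|b(t)\|_2\to\|\chi A\|_2$.

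Next take $\psi=P_s\psi_0$ with $|\psi_0|\le1$. For $t\ge s$ the right side of \eqref{dens} is $O(\nu^2+\nu s^{1/2}/t)$. Integrating over $[s,\infty)$ and taking the supremum over $\psi_0$, we find
\[
\big\|P_s(|b(s)|^2-\chi^2A^2)\big\|_1\lesssim\omega(s).
\]
Moreover, $P_s(\chi^2A^2)\to\chi^2A^2$ in $L^1$, and
\[
\big\|(1-P_s)|b(s)|^2\big\|_1\lesssim s^{-1/2}\|b(s)\|_2\|\nabla b(s)\|_2\lesssim s^{1/2}\nu(s).
\]
Altogether,
\begin{equation}\label{strong}
\big\||b(s)|^2-\chi^2A^2\big\|_1\lesssim s^{1/2}\nu(s)+o(1).
\end{equation}

\subsubsection*{The phase.} Fix $\lambda\ge1$. Let $U=A^p\mathbf 1_{\operatorname{supp}\chi}$, and set $v(t)=P_sb(t)$ for $s\le t\le2\lambda s$. Then
\begin{equation}\label{veq}
iv_t-t^{-1}Uv=t^{-1}P_s\big((|a|^p-U)b\big)+t^{-1}[P_s,U]b+P_se.
\end{equation}
We check that the right side tends to zero in $L^1(s,2\lambda s;L^1+L^2)$ as $s\to\infty$.

First, $\int_s^{2\lambda s}t^{1/2}\nu\,dt/t\lesssim\omega(s)$. So \eqref{strong}, used with a larger cutoff, shows that $|a(\tau s)|\to A$ in measure on the set $(\tau,y)\in[1,2\lambda]\times\operatorname{supp}\chi$. The function $(|a|^p-U)b$ is bounded in $L^{(p+2)/(p+1)}$ on this set, and hence tends to zero in $L^1$ there. This handles the first term.

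Second, translations act continuously on $U\in L^{(p+2)/(p+1)}$, and $b$ is bounded in $L^{p+2}$. Hence $\|[P_s,U]b\|_1\to0$ uniformly in $t$. Third, \eqref{beq} gives $\|P_se\|_2\lesssim\nu s^{1/2}/t$, whose integral is $O(\omega(s))$.

Since $U$ is real, integration of \eqref{veq} shows that $v(t)-e^{-iU\log(t/s)}v(s)$ tends to zero in $L^1+L^2$. This difference is bounded in $L^{p+2}$, and therefore
\begin{equation}\label{rot}
\sup_{s\le t\le2\lambda s}\big\|v(t)-e^{-iU\log(t/s)}v(s)\big\|_2\to0.
\end{equation}

\subsubsection*{Conclusion.} Let $t_n\to\infty$. Since $\omega(t_n/2)\to0$, we can choose $s=s_n\in[t_n/2,t_n]$ with $s^{1/2}\nu(s)\to0$. Along this sequence $\|v(s)-b(s)\|_2\lesssim s^{1/2}\nu(s)\to0$, and $|b(s)|\to\chi A$ in $L^2$ by \eqref{strong}. By \eqref{rot}, $\|v(t)\|_2\to\|\chi A\|_2$ uniformly on $[s,2\lambda s]$. The Fourier multiplier of $P_s$ takes values in $[0,1]$, so
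\[
\|b(t)-v(t)\|_2^2\le\|b(t)\|_2^2-\|v(t)\|_2^2\to0
\]
uniformly on the same interval. Thus \eqref{rot} holds along $s_n$ with $b$ in place of $v$. Evaluating it at $t_n$ and at $\lambda t_n$, we obtain
\[
|b(t_n)|\to\chi A,\qquad b(\lambda t_n)-e^{-iA^p\log\lambda}b(t_n)\to0\qquad\text{in }L^2.
\]
Lemma \ref{tight} allows us to remove $\chi$, and then $\|A\|_2^2=M_\infty$. This proves Theorem \ref{T3}.\qed

\subsection{Mixed dispersion}
To prove Theorem \ref{T4}, we list the changes that occur when $\mu>0$. The results quoted from \cite{Pau07} and \cite{BKS} cover this case, the latter on bounded time intervals.

The energy gains the term $\mu\|\nabla w\|_2^2$. The right sides of \eqref{mass} and \eqref{virial} gain $2\mu\int\nabla\phi\cdot j$ and $2\mu\|\nabla w\|_2^2$. The proof that the moment persists is unchanged.

The map $K=\nabla\Phi$ is now the inverse of $\xi\mapsto4|\xi|^2\xi+2\mu\xi$. It is smooth on all of $\R^d$, with $|\nabla K|\lesssim\langle K\rangle^{-2}$ and $|\nabla^2K|\lesssim\langle K\rangle^{-5}$. We can therefore take $S=t\Phi(x/t)$ everywhere, and \eqref{eik} becomes
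\[
x/t=4|k|^2k+2\mu k,\qquad S/t=3|k|^4+\mu|k|^2,\qquad S_t=-|k|^4-\mu|k|^2.
\]
In both $I/t$ and $-I'$, the new terms add up to
\[
\mu\int\big(|\nabla w|^2-2k\cdot j+|k|^2\rho\big)=\mu\|Z\|_2^2,
\]
which we include in $\cN^2$. Since $(\dv k)^2+|\Delta|k|^2|\lesssim t^{-2}$, the inequalities \eqref{whole} hold with $t^{-2}$ in place of $\cR$. This gives \eqref{dec} with $\gamma=\min\{\alpha,9/8\}$, as well as $\int_1^\infty\cN^2dt<\infty$ when $\alpha=1$. The condition $dp<8$ is not used.

Lemma \ref{free} and \eqref{conj} hold for the new operator, by the same proofs. As $\cN$ now controls $\|Z\|_2$, we have \eqref{beq} for every $\chi\in C_c^\infty(\R^d)$, and only the large velocity part of Lemma \ref{tight} is needed. There \eqref{flux} gains the term $t^{-1}\int|\nabla\phi||w||Z|\lesssim\cN/t$, which is integrable. The proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3} then apply with $G_0=\R^d$.\qed

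\begin{thebibliography}{99}
\bibitem{AHN} K. Aoki, N. Hayashi and P. I. Naumkin, Global existence of small solutions for the fourth-order nonlinear Schrödinger equation, \emph{NoDEA} 23 (2016).
\bibitem{Bar} J. E. Barab, Nonexistence of asymptotically free solutions for a nonlinear Schrödinger equation, \emph{J. Math. Phys.} 25 (1984).
\bibitem{BKS} M. Ben-Artzi, H. Koch and J.-C. Saut, Dispersion estimates for fourth order Schrödinger equations, \emph{C. R. Acad. Sci. Paris Sér. I} 330 (2000).
\bibitem{BL} T. Boulenger and E. Lenzmann, Blowup for biharmonic NLS, \emph{Ann. Sci. Éc. Norm. Supér.} 50 (2017).
\bibitem{Bre} Y. Brenier, Convergence of the Vlasov-Poisson system to the incompressible Euler equations, \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{BGTV} N. Burq, V. Georgiev, N. Tzvetkov and N. Visciglia, $H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$, \emph{Ann. Henri Poincaré} 24 (2023).
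\bibitem{CCG} R. A. Capistrano-Filho, M. Cavalcante and F. A. Gallego, Lower regularity solutions of the biharmonic Schrödinger equation in a quarter plane, \emph{Pacific J. Math.} 309 (2020).
\bibitem{GV} J. Ginibre and G. Velo, On a class of nonlinear Schrödinger equations. II. Scattering theory, general case, \emph{J. Funct. Anal.} 32 (1979).
\bibitem{Graf} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, \emph{Comm. Math. Phys.} 132 (1990).
\bibitem{HMN} N. Hayashi, J. A. Mendez-Navarro and P. I. Naumkin, Scattering of solutions to the fourth-order nonlinear Schrödinger equation, \emph{Commun. Contemp. Math.} 18 (2016).
\bibitem{HN} N. Hayashi and P. I. Naumkin, Global existence and asymptotic behavior of solutions to the fourth-order nonlinear Schrödinger equation in the critical case, \emph{Nonlinear Anal.} 116 (2015).
\bibitem{IKN} T. Inui, K. Komada and K. Nishimura, Scattering of non-radial solutions for the fourth-order Schrödinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity, arXiv:2610.05802.
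\bibitem{Kar} V. I. Karpman, Stabilization of soliton instabilities by higher-order dispersion: fourth-order nonlinear Schrödinger-type equations, \emph{Phys. Rev. E} 53 (1996).
\bibitem{MXZ} C. Miao, G. Xu and L. Zhao, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schrödinger equations of fourth order in dimensions $d\ge9$, \emph{J. Differential Equations} 251 (2011).
\bibitem{Oz} T. Ozawa, Long range scattering for nonlinear Schrödinger equations in one space dimension, \emph{Comm. Math. Phys.} 139 (1991).
\bibitem{OY} T. Özsarı and N. Yolcu, The initial-boundary value problem for the biharmonic Schrödinger equation on the half-line, \emph{Commun. Pure Appl. Anal.} 18 (2019); arXiv:1802.10499.
\bibitem{Pau07} B. Pausader, Global well-posedness for energy critical fourth-order Schrödinger equations in the radial case, \emph{Dyn. Partial Differ. Equ.} 4 (2007).
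\bibitem{Pau09} B. Pausader, The cubic fourth-order Schrödinger equation, \emph{J. Funct. Anal.} 256 (2009).
\bibitem{PS} B. Pausader and S. Shao, The mass-critical fourth-order Schrödinger equation in high dimensions, \emph{J. Hyperbolic Differ. Equ.} 7 (2010).
\bibitem{PX} B. Pausader and S. Xia, Scattering theory for the fourth-order Schrödinger equation in low dimensions, \emph{Nonlinearity} 26 (2013).
\bibitem{Seg} J. Segata, Modified wave operators for the fourth-order non-linear Schrödinger-type equation with cubic non-linearity, \emph{Math. Methods Appl. Sci.} 29 (2006).
\bibitem{TY} Y. Tsutsumi and K. Yajima, The asymptotic behavior of nonlinear Schrödinger equations, \emph{Bull. Amer. Math. Soc.} 11 (1984).
\end{thebibliography}

\end{document}
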